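# Nearly Optimal Adaptive Algorithms for Approximating and Separating Parametric Black-Box Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black-box surface is a 1-Lipschitz map from the unit square to $\mathbb R^d$ that can be accessed only by sampling. We study all problems in which the samples must rule out a given family of configurations, each consisting of a bounded number of points. Examples are approximating a surface, verifying that it avoids an arbitrary obstacle or a second black-box surface, and computing where two surfaces touch. We give one deterministic algorithm that solves every such problem with $O(\mathrm{OPT}\cdot\log^3(1/\eta))$ samples on every instance. Here $\mathrm{OPT}$ is the smallest number of samples, placed with full knowledge of the instance, that solves the problem with a margin of $\eta$. One logarithmic factor is necessary. The result is sharp in the number of parameters: for maps defined on a cube, there are instances with $\mathrm{OPT}=1$ on which every algorithm needs $\Omega(\eta^{-1/2})$ samples. We also show that an arbitrary property of surfaces can be decided with $O(n^3\log^3(1/\eta))$ samples on all instances that have an $\eta$-robust certificate of size $n$.

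## 1 Introduction

A geometric modeling system often knows a shape only through a procedure that evaluates it. The number of evaluations needed to answer a question then depends heavily on the shape. Baran and Demaine [BD05] made this dependence precise for nearest- and farthest-point queries on Lipschitz curves, giving algorithms within a logarithmic factor of the best possible on each instance. They proposed two further directions: other problems, such as the intersection problems of Günther and Wong [GW90], and, as the harder question, surfaces. We treat both together.

**Parametric Black-Box Surfaces.** Let $D=[0,1]^2$. A *surface* is a map $f\colon D\to\mathbb R^d$ with $\|f(x)-f(x')\|\le\|x-x'\|$ for all $x,x'\in D$, in the Euclidean norms. An algorithm learns about $f$ by *sampling* it at parameters of its choice.

**Approximation, Separation, and Contact.** To approximate $f$, an algorithm must rule out that far-apart values are possible at the same parameter. To verify that two surfaces are separated, it must rule out every pair of nearby points, one on each surface. To compute where they touch, it must rule out that one pair of parameters could be both in contact and well apart. In each case a family of small configurations has to be excluded. We call these *exclusion problems*, and we place no restriction on the family.

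**Hard and Easy Instances.** Approximating a constant surface to within $\varepsilon$ takes $\Theta(\varepsilon^{-2})$ samples, since any unsampled disc could hide a bump. An isometric copy of the square, however, is determined by its four corners.

Easy surfaces are harder to exploit than easy curves. Between two consecutive samples of a curve, no other sample matters, so an algorithm can subdivide wherever it is uncertain. A surface has no such locality. On the cone $f(x)=-\|x-p\|$, one sample at $p$ gives an exact lower bound on $f$ everywhere. The sample that settles a question about one region may lie far away, in an unknown direction.

**Adaptive Analysis.** As in [BD05], we compare the number of samples with the size of the smallest *proof set* for the instance. We require the competing proof set to work with a margin $\eta$. Since the margin enters only through its logarithm, it can be any fixed power of the error tolerance. For approximation, such a margin leaves the benchmark unchanged at all but a vanishing fraction of tolerances (Section 5.1).

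**Our Results.** For configurations of $m$ points in $\mathbb R^d$, we find a proof set using $O(m^2d^2\,\mathrm{OPT}\log^3(1/\eta))$ samples (Theorem 1). A factor of $\log(1/\eta)$ is unavoidable (Theorem 2). With three parameters, the necessary factor is $\Omega(\eta^{-1/2})$, even for $m=d=1$ and randomized algorithms (Theorem 3). So a general algorithm with polylogarithmic overhead exists exactly when there are at most two parameters.

Section 5 derives the consequences for approximation, separation, contact, distance estimation, and arbitrary properties. All our bounds count samples. We do not optimize the computation between samples, which uses tables of size $(1/\eta)^{O(dm)}$.

**Related Work.** Adaptive bounds in one parameter are known for maximization [HJL91], proximity queries [BD05], approximation and winding numbers [Bar04], and integration [BDK08]. Von Herzen, Barr, and Zatz [VBZ90] use Lipschitz bounds to detect collisions between parametric surfaces, without a comparison to the best proof set. For maximizing a real function of several variables, Bachoc, Cesari, and Gerchinovitz [BCG21] and Zhao [Zha26] obtain instance-dependent upper and lower bounds. These match when the slope of the function stays away from the Lipschitz bound, at least near the maximizers. That assumption excludes instances like the cone and the flat square above, and we do not make it. We know of no earlier adaptive bound for approximating or separating general Lipschitz surfaces.

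Our tools have several sources. Kirszbraun's theorem [Kir34] describes what samples imply; see [ZBKM19] for its algorithmic use. The Cross Lemma is a stress argument of the kind Connelly [Con82] uses for tensegrities. Extracting two crossing bundles from a dense drawing is an idea of Fox, Pach, and Tóth [FPT10]. The main loop resembles halving and reweighting methods for set cover, such as [BG95].

## 2 Problem Statement

A *pin* is a pair $(x,y)\in D\times\mathbb R^d$, thought of as the hypothesis $f(x)=y$. A set $P\subseteq D$ *excludes* the pin if $\|y-f(p)\|>\|x-p\|$ for some $p\in P$.

**Definition 1.** Let $F$ be any set of $m$-tuples of pins. A nonempty finite set $P\subseteq D$ is a *proof set* for $F$ if it excludes at least one pin of every tuple in $F$. We write $\mathrm{OPT}(f,F)$ for the smallest size of a proof set, or $\infty$ if there is none.

Let $F^\eta$ consist of all tuples obtained from tuples of $F$ by moving each value $y$ a distance of at most $\eta$, keeping the parameters fixed.

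**Problem Exclusion.** *Given $F$, a margin $0<\eta\le1/2$, and a black-box surface $f$ with $\mathrm{OPT}(f,F^\eta)<\infty$, sample $f$ until the sampled parameters form a proof set for $F$.*

We abbreviate $\mathrm{OPT}=\mathrm{OPT}(f,F^\eta)$ and $L=\log_2(1/\eta)$. A problem may also involve a constant number of surfaces. In that case each pin and each sample belongs to one surface, and samples exclude only pins of their own surface.

## 3 Exclusion: Adaptive Algorithm and its Analysis

### 3.1 Main Idea

Kirszbraun's theorem states that a 1-Lipschitz map from a subset of one Euclidean space to another extends to a 1-Lipschitz map on the whole space. It shows that Definition 1 loses no information about a pin.

**Proposition 1.** *A pin $(x,y)$ is not excluded by $P$ if and only if some surface $f'$ agrees with $f$ on $P$ and has $f'(x)=y$.*

*Proof:* The pin is not excluded exactly when $f|_P$, together with $x\mapsto y$, is 1-Lipschitz. Apply Kirszbraun's theorem. ∎

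On $\mathbb R^2\times\mathbb R^d$, consider the quadratic form
$$q(x,y)=\|x\|^2-\|y\|^2,$$
with associated bilinear form $\langle\cdot,\cdot\rangle$. Pins $u,v$ are *compatible* if $q(u-v)\ge0$. We identify a sample at $p$ with the pin $(p,f(p))$. Like every quadratic form, $q$ satisfies
$$q\big((1-t)u+tv-g\big)=(1-t)\,q(u-g)+t\,q(v-g)-t(1-t)\,q(u-v).\tag{1}$$

A *strut* is a segment joining two incompatible pins. Its *shadow* is its projection to $D$. A sample on the shadow excludes an end of the strut, by the triangle inequality.

Our algorithm keeps a list of forbidden tuples and a list of guesses for the samples of the best proof set. A guess that would exclude a forbidden pin is joined to it by a strut. Excluding either end is progress: we dispose of a forbidden tuple or of a wrong guess. When $\mathrm{OPT}$ is small, there is a dense graph of struts.

No point need lie on many shadows, but a dense graph drawn in the plane has many crossings. We will show that four samples placed loosely *around* a crossing destroy one of the two struts. This freedom lets a constant number of samples handle two large crossing bundles at once.

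### 3.2 Proof Sets

We first make the problem finite. The margin has the following effect.

**Proposition 2.** *If $P$ excludes every pin $(x,y')$ with $\|y'-y\|\le\eta$, then $q\big((x,y)-(p,f(p))\big)<-\eta^2$ for some $p\in P$.*

*Proof:* Suppose that $\|y-f(p)\|^2\le\|x-p\|^2+\eta^2$ for all $p\in P$. The pin $(x,f(x))$ is never excluded, so $\delta=\|y-f(x)\|>\eta$. Put $t=\eta^2/\delta^2$ and $y'=(1-t)y+tf(x)$. Then $\|y'-y\|=\eta^2/\delta<\eta$. For every $p\in P$,
$$\|y'-f(p)\|^2=(1-t)\|y-f(p)\|^2+t\|f(x)-f(p)\|^2-t(1-t)\delta^2\le\|x-p\|^2.$$
So $(x,y')$ is not excluded, a contradiction. ∎

Sample $f(0,0)$, and translate $f$ and $F$ so that this value is the origin. Let $B$ be the ball of radius 2 about the origin. The graph of every surface agreeing with this sample lies in $\Omega=D\times B$. Since $\Omega$ has diameter $\sqrt{18}$,
$$|q(u-g)-q(u'-g)|=|\langle u-u',\,u+u'-2g\rangle|\le9\|u-u'\|\qquad(u,u',g\in\Omega).\tag{2}$$

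Set $h=1/\lceil100/\eta^2\rceil$ and $\kappa=\eta^2/2$, so that $\kappa\ge50h$. Choose $Y\subseteq B$ of size $(O(1)/h^3)^d$ such that every point of $B$ is within $h^3/9$ of $Y$. Let
$$V=(D\cap h\mathbb Z^2)\times Y,\qquad\text{so that}\qquad\log|V|=O(dL).$$
Let $Z\subseteq V^m$ consist of the tuples that are within distance $2h$, pin by pin, of some tuple in $F\cap\Omega^m$.

**Definition 2.** A pin $u\in V$ is *alive* if $q(u-g)\ge-h^3$ for every sample $g$ taken so far, and *dead* otherwise. A tuple is alive if all its pins are. Two pins $u,v\in V$ *conflict* if $q(u-v)\le-\kappa$.

**Proposition 3.** *Let $f'$ be a surface with $f'(0,0)=0$. Every point of its graph is within $2h$ of a pin of $V$ that stays alive as long as the samples agree with $f'$.*

*Proof:* Round $x$ to a nearest grid point $\tilde x$, and round $f'(\tilde x)$ to a nearest $\tilde y\in Y$. The pin $(\tilde x,\tilde y)$ is within $h+h^3/9$ of $(x,f'(x))$. It is also within $h^3/9$ of $(\tilde x,f'(\tilde x))$, which is compatible with all samples of $f'$. Apply (2). ∎

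**Proposition 4.** *There is a set $V^*\subseteq V$ of at most $\mathrm{OPT}$ pins that never die, such that every tuple of $Z$ has a pin in conflict with a member of $V^*$.*

*Proof:* Take a smallest proof set $P$ for $F^\eta$, and round its samples by Proposition 3 to obtain $V^*$. Every tuple of $F$ has a pin satisfying the hypothesis of Proposition 2. Otherwise we could move each of its pins to one that is not excluded, obtaining a tuple of $F^\eta$ with no excluded pin.

Now take a tuple of $Z$ and a nearby tuple of $F\cap\Omega^m$. Proposition 2 gives a pin $z$ of the latter and a sample $g$ of $P$ with $q(z-g)<-\eta^2$. Moving both by at most $2h$ leaves this value below $-\eta^2+36h\le-\kappa$. ∎

### 3.3 Algorithm Description and Correctness

A *conflict graph* is a simple graph whose vertices are labeled by pins of $V$, with repetitions allowed, so that adjacent vertices have conflicting labels. An edge is dead if one of its two pins is dead. All the geometry we need is contained in the following lemma, which we prove in Sections 3.4–3.6.

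**Thinning Lemma.** *For every conflict graph with $N$ vertices and $M\ge1$ edges, there is a set of $O(1)$ parameters, depending only on the labeled graph, such that after these parameters are sampled, $\Omega(M^2/(N^2L))$ edges are dead. The constants are absolute.*

The algorithm keeps an estimate $n$ of $\mathrm{OPT}$ and works in rounds. Throughout a round, $T$ is the set of tuples of $Z$ that were alive when the round began. A *slot* is a tuple of $T$ together with one of its $m$ positions. A pair consisting of a pin $a\in V$ and a slot is *active* if $a$ and the pin in the slot conflict and are both alive. A pin $a$ is *heavy* if it forms active pairs with at least $|T|/(2n)$ slots.

For a nonempty set $H\subseteq V$, let $R=m|T||H|$, and define $\rho(H)$ so that there are $\rho(H)R$ active pairs with $a\in H$. The conflict graph $\Gamma(H)$ has $m|T|$ copies of each pin of $H$ and $|H|$ copies of each slot. Two copies are adjacent when they form an active pair. This graph has $2R$ vertices and $\rho(H)R^2$ edges.

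```
FIND-PROOF(f, F, η)
1. Sample f(0,0), construct V and Z, and set n ← 1
2. While some tuple of Z is alive:
3.     T ← the alive tuples of Z
4.     While some pin is heavy:
5.         H ← the heavy pins
6.         While ρ(H) > 1/(4mn):
7.             Sample the parameters that the Thinning Lemma gives for Γ(H)
8.     If more than half of T is still alive, n ← 2n
9. Output the sampled parameters
```

**Proposition 5.** *If* FIND-PROOF *stops, its output is a proof set for $F$.*

*Proof:* Suppose some tuple of $F$ has no excluded pin. By Proposition 1, each of its pins lies on the graph of a surface agreeing with all the samples. By Proposition 3, each is within $2h$ of an alive pin of $V$. These pins form an alive tuple of $Z$, so the algorithm has not stopped. ∎

### 3.4 Cross Lemma

**Definition 3.** A set $S\subseteq\mathbb R^2$ *traps* two segments $e,e'$ if there are a point $o$ and linearly independent vectors $\alpha,\beta$ such that $o\pm\alpha\in e$, $o\pm\beta\in e'$, and $S$ meets the interior of each of the four triangles with vertices $o$, $o\pm\alpha$, $o\pm\beta$.

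Trapping is invariant under invertible affine maps.

**Cross Lemma.** *If the sampled parameters trap the shadows of two struts, then some point of one of the struts is incompatible with some sample.*

*Proof:* Suppose not. Parametrize the relevant parts of the struts as $u(s)=u_0+sA$ and $v(s)=v_0+sA'$ for $|s|\le1$, with shadows $o+s\alpha$ and $o+s\beta$. Then $q(A)<0$ and $q(A')<0$. The vector $W=u_0-v_0$ has parameter part zero, so $q(W)\le0$.

Fix signs $\sigma,\tau\in\{1,-1\}$. There is a sample at $o+\sigma a\alpha+\tau b\beta$ with $a,b>0$ and $r=a+b<1$. This parameter lies on the segment from $o+\sigma r\alpha$ to $o+\tau r\beta$. The sample is compatible with both $u(\sigma r)$ and $v(\tau r)$, so the triangle inequality makes these two pins compatible with each other. Hence
$$0\le q(W+\sigma rA-\tau rA')=q(W)+r^2q(A)+r^2q(A')+2r\big(\sigma\langle W,A\rangle-\tau\langle W,A'\rangle-\sigma\tau r\langle A,A'\rangle\big).$$
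Writing $r_{\sigma\tau}$ for the positive number $r$ belonging to these signs, we obtain
$$\sigma\langle W,A\rangle-\tau\langle W,A'\rangle>\sigma\tau\,r_{\sigma\tau}\langle A,A'\rangle .$$
The two inequalities with $\sigma=\tau$ add up to give $\langle A,A'\rangle<0$. The two with $\sigma=-\tau$ add up to give $\langle A,A'\rangle>0$, a contradiction. ∎

### 3.5 Bundles

We now show that $O(1)$ points can trap many pairs simultaneously. Two segments *cross* if they are not parallel and meet at a point interior to both. The first step is a known type of statement (see [FPT10, MP16]). We include a proof for the form we need.

**Proposition 6.** *Consider $K$ segments in the plane such that any two that meet cross, and no three have a common point. Let $X$ be the number of crossing pairs. If $X/K$ exceeds a suitable constant, there are two families of $\Omega(X/K)$ segments such that every member of one crosses every member of the other.*

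*Proof:* We use the cutting theorem of de Berg and Schwarzkopf [dBS95]. For $1\le r\le K$, it divides a box containing the segments into $O(r+Xr^2/K^2)$ convex cells with $O(1)$ sides, so that the interior of each cell meets at most $K/r$ segments. Put $k=X/(8K)$ and $r=K/k$. There are then $O(X/k^2)$ cells.

A crossing on a cell boundary is either a vertex of a cell or a point where a segment enters the interior of a cell. There are $O(k)$ such points per cell, and hence at most $X/4$ in total when $k$ is large. At most $2Kk=X/4$ crossings are interior to a cell whose interior also contains an endpoint of one of the two segments. Each remaining crossing is between two chords of a cell. So some cell has at most $k$ chords and at least $ck^2$ crossings among them, for an absolute constant $c>0$.

Divide the boundary of this cell into $O(1)$ arcs, each containing at most $ck/4$ chord ends. At most $ck^2/2$ pairs of chords have ends on a common arc. Every other crossing pair has its ends on four different arcs, in alternating order. One choice of four arcs therefore accounts for $\Omega(k^2)$ pairs. The chords joining the first and third of these arcs, and those joining the second and fourth, are the required families. ∎

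For a segment $e$, let $17e$ denote $e$ extended at each end by eight times its length.

**Bundle Lemma.** *Let $\mathcal A$ and $\mathcal B$ be families of $4j$ segments each, with no two of the $8j$ segments parallel. Suppose every member of $\mathcal A$ crosses every member of $\mathcal B$. Then there are a set $S$ of $O(1)$ points and families $\mathcal E,\mathcal E'\subseteq\mathcal A\cup\mathcal B$, each of size at least $j/3$, such that $S$ traps $17e$ and $17e'$ for all $e\in\mathcal E$ and $e'\in\mathcal E'$.*

*Proof:* We look for coordinates in which many segments pass through one unit disc, are at least of unit length, and meet at large angles.

Rotate so that no segment is vertical, and sort each family by slope into quarters. By symmetry, assume that the $2j$th slope of $\mathcal A$ is less than the $2j$th slope of $\mathcal B$. Choose one direction separating the first two quarters of $\mathcal A$ and another separating the last two quarters of $\mathcal B$. The second quarter of $\mathcal A$ and the third quarter of $\mathcal B$ lie between these directions. The first quarter of $\mathcal A$ and the last quarter of $\mathcal B$ lie outside them. Map the two directions linearly to the axes. Now each family has at least $j$ segments of positive slope and at least $j$ of negative slope.

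Multiply the vertical coordinate by $\lambda\in(0,\infty)$. Call one of the two families *long* if the other contains a shortest segment of $\mathcal A\cup\mathcal B$. At least one family is long for each $\lambda$. Call a segment of positive slope *flat* if its angle with the horizontal is at most $\pi/8$, *steep* if the angle is at least $3\pi/8$, and *diagonal* otherwise.

We claim that for some $\lambda$ there are $\mathcal E,\mathcal E'$ of size at least $j/3$, each contained in a long family, such that the lines of any $e\in\mathcal E$ and $e'\in\mathcal E'$ meet at an angle of at least $\pi/8$. If a long family ever has at least $j/3$ diagonal segments, take these and its segments of negative slope.

Otherwise, let $U$ be the set of $\lambda$ for which a long family has at least $j/3$ flat segments, and define $U'$ in the same way for steep segments. These sets are closed in $(0,\infty)$ and cover it. Small values of $\lambda$ lie in $U$ and large values lie in $U'$. By connectedness the two sets intersect, and at a common value we take the flat and the steep segments. This proves the claim.

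Fix this $\lambda$ and scale so that the shortest length is 1. If only one family is long, let $w$ be any point of a shortest segment. If both are long, let $w$ be the crossing of a shortest segment of $\mathcal A$ with a shortest segment of $\mathcal B$. In either case, every member of $\mathcal E\cup\mathcal E'$ has length at least 1 and passes within distance 1 of $w$.

For $e\in\mathcal E$ and $e'\in\mathcal E'$, the two lines meet at a point $o$ with $\|o-w\|\le1/\sin(\pi/16)<6$. Let $\alpha,\beta$ be unit vectors along these lines. The points $o\pm\alpha$ are within distance 8 of $e$, so they lie in $17e$. Likewise $o\pm\beta\in17e'$. Each of the four triangles has area at least $\frac12\sin(\pi/8)$ and perimeter at most 4, so its inradius exceeds $0.09$. Its interior therefore contains a point of the grid $\frac1{10}\mathbb Z^2$. Let $S$ consist of the points of this grid within distance 7 of $w$. ∎

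### 3.6 Proof of the Thinning Lemma

A sample on the shadow of an edge kills the edge. Indeed, if its pins $(x,y)$ and $(x',y')$ both survived a sample at $p\in[x,x']$, then
$$\|y-y'\|\le\|y-f(p)\|+\|f(p)-y'\|\le\|x-x'\|+2h.$$
Their difference would have $q>-10h>-\kappa$, so they would not conflict.

Put $\Delta=M^2/N^2$. If $\Delta/L$ is bounded by a constant, it suffices to kill one edge. If some point lies on at least $\Delta/400$ shadows, it suffices to sample that point. Assume that neither case holds. In particular, $M\ge4N$.

*Many shadows cross.* The Crossing Lemma [ACNS82] says that every drawing of a simple graph with $M\ge4N$ has at least $M^3/(100N^2)$ crossings. Place each vertex at its parameter, and perturb the vertices into general position by so little that disjoint shadows stay disjoint. The resulting straight-line drawing shows that at least $M\Delta/100$ pairs of the original shadows meet.

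In at most $2M\cdot\Delta/400$ of these pairs, an endpoint of one shadow lies on the other. All other meeting pairs cross. Thus at least $M\Delta/200$ pairs of original shadows cross.

Parametrize each strut by $t\in[0,1]$. The ends of the shadows lie in $h\mathbb Z^2$, so by Cramer's rule the value of $t$ at a crossing is rational with denominator at most $2/h^2$. Hence it lies in $[h^2/2,\,1-h^2/2]$.

*Trimming.* Trim each strut to $t\in[h^2/8,\,1-h^2/8]$. If an edge is alive, then by (1) every point $u$ of its trimmed strut and every sample $g$ satisfy
$$q(u-g)\ge-h^3+\kappa h^2/16>2h^3 .$$
By (2), we may move the ends of the trimmed shadows slightly within $D$, keeping the values fixed, and still have struts with the following property:

> $(*)$ While an edge is alive, every point of its moved strut is compatible with every sample.

Mark $O(L)$ values of $t$ from $h^2/4$ to $1/2$, with consecutive ratios at most $17/16$. Also mark their reflections $1-t$. The marks cut $[h^2/4,\,1-h^2/4]$ into intervals $I$ with $17I\subseteq[h^2/8,\,1-h^2/8]$. Call the corresponding parts of the moved shadows *pieces*.

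Choose the motion generically, so that the shadows have positive length, no two are parallel, no three are concurrent, and no marked point of one lies on another. Choose it small enough that every crossing counted above remains a crossing of two pieces. Finally, shorten the pieces slightly, losing no crossing, so that pieces of the same edge are disjoint.

*Sampling.* We have $O(ML)$ pieces with at least $M\Delta/200$ crossings. Proposition 6 gives two completely crossing families of $4j=\Omega(\Delta/L)$ pieces each, where $j\ge1$. Two disjoint collinear pieces cannot cross each other or both cross a third piece. So these $8j$ pieces come from distinct edges, and no two are parallel.

Apply the Bundle Lemma and sample $S\cap D$. For every piece $e$, the segment $17e$ lies in the moved shadow of its edge, and hence in $D$. Since $D$ is convex, $S\cap D$ traps the moved shadows belonging to any $e\in\mathcal E$ and $e'\in\mathcal E'$. By $(*)$ and the Cross Lemma, their two edges cannot both be alive. Therefore all edges of $\mathcal E$ are dead, or all edges of $\mathcal E'$ are dead. Either way, $\Omega(\Delta/L)$ edges are dead. ∎

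### 3.7 Analysis Conclusion

**Proposition 7.** *A round takes $O(mdnL^2)$ samples. If $n\ge\mathrm{OPT}$, at most half of $T$ is alive at its end.*

*Proof:* The graph $\Gamma(H)$ has $2R$ vertices and $\rho R^2$ edges. By the Thinning Lemma, line 7 kills $\Omega(\rho^2R^2/L)$ edges, and so lowers $\rho$ by $\Omega(\rho^2/L)$. Unless $\rho$ becomes zero, $1/\rho$ increases by $\Omega(1/L)$. The loop in line 6 therefore ends after $O(mnL)$ samples.

At that time at most $|T||H|/(4n)$ active pairs have $a\in H$, so at most half of $H$ is still heavy. No pin becomes heavy during a round. Hence the loop in line 4 runs at most $1+\log_2|V|=O(dL)$ times.

When the round ends, no pin is heavy. By Proposition 4, each alive tuple of $T$ has a slot forming an active pair with a member of $V^*$. There are thus at most $\mathrm{OPT}\cdot|T|/(2n)$ alive tuples. ∎

**Theorem 1.** *For every family $F$ of $m$-tuples of pins, every $0<\eta\le1/2$, and every surface $f\colon D\to\mathbb R^d$ with $\mathrm{OPT}(f,F^\eta)<\infty$, algorithm* FIND-PROOF *finds a proof set for $F$ using*
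$$O\big(m^2d^2\cdot\mathrm{OPT}(f,F^\eta)\cdot\log^3(1/\eta)\big)$$
*samples, with an absolute implied constant. The same bound holds for any fixed number of surfaces.*

*Proof:* By Proposition 7, $n$ is doubled only when $n<\mathrm{OPT}$, so $n<2\,\mathrm{OPT}$ throughout. The cost bounds for the rounds that double $n$ form a geometric series with sum $O(md\,\mathrm{OPT}\,L^2)$. Every other round halves the number of alive tuples, so there are at most $1+m\log_2|V|=O(mdL)$ such rounds. This gives the bound, and Proposition 5 gives correctness.

With several surfaces, translate and round each one separately, and let only pins of the same surface conflict. In line 7, apply the Thinning Lemma to the surface carrying the most edges. Only the constants change. ∎

## 4 Lower Bounds

Both bounds apply to randomized algorithms that stop only when they have a proof set. In each proof we choose the instance uniformly from a finite family, so we may fix the random choices of the algorithm.

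### 4.1 Adaptive Lower Bound

The binary-search argument of [BD05] carries over to exclusion problems.

**Theorem 2.** *For every integer $k$ with $1\le k\le1/(8\eta)$, there are a family $F$, with $m=2$ and $d=1$, and a distribution of surfaces with $\mathrm{OPT}(f,F^\eta)=O(k)$ on which every algorithm takes $\Omega(k\log(1/(k\eta)))$ samples in expectation.*

*Proof:* Let $F$ consist of the pairs of pins that have a common parameter $(t,0)$ and values differing by at least $4\eta$. Divide $[0,1]$ into $k$ equal blocks. In each block, lay out $s=\lfloor1/(4k\eta)\rfloor\ge2$ consecutive intervals of length $4\eta$, and choose one of them as a *plateau*. Let $f(t,t')=C(t)$, where $C(0)=0$ and $C$ has slope 0 on the plateaus and slope 1 elsewhere.

On the edge $t'=0$, the two corners together with five equally spaced points on each plateau form a proof set for $F^\eta$. So $\mathrm{OPT}\le5k+2$.

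A proof set for $F$ must have a sample over the interior of each plateau. Otherwise a tent of height $2\eta$ could be either added or subtracted there. Such a sample identifies its plateau, so the algorithm distinguishes all $s^k$ instances. Each sample has at most three possible outcomes, and therefore the average number of samples is at least $k\log_3s$. ∎

### 4.2 Lower Bound for Three Parameters

The definitions in Section 2 also make sense with a cube in place of $D$. There a dense graph of struts need not have crossings, and Theorem 1 fails. The instance below can be read as a moving terrain that must be shown to clear finitely many points at given times.

**Theorem 3.** *For every sufficiently small $\eta$, there are a finite set $F$ of single pins and a distribution of 1-Lipschitz functions $f\colon[0,1]^3\to\mathbb R$ with $\mathrm{OPT}(f,F^\eta)=1$ on which every algorithm takes $\Omega(\eta^{-1/2})$ samples in expectation.*

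*Proof:* We work in $[0,2]^3$; rescaling affects only constants. Consider the classical pair of focal parabolas
$$a(s)=(2s,\,0,\,s^2),\qquad b(t)=(0,\,2t,\,1-t^2),\qquad s,t\in[0,1].$$
They satisfy
$$\|a(s)-b(t)\|=1+s^2+t^2 .$$
The unit vector from $b(t)$ to $a(s)$ is $(2s,\,-2t,\,s^2+t^2-1)/(1+s^2+t^2)$. This is the inverse stereographic projection of $(s,-t)$. In particular, the unit vectors for $(s,t)$ and $(s',t')$ are at distance at least $\frac23\|(s,t)-(s',t')\|$.

Let $\delta=2\eta$ and $N=\lfloor c/\sqrt\delta\rfloor$, for a small constant $c>0$. For $1\le i,j\le N$, put $a_i=a(i/N)$ and $b_j=b(j/N)$, and define
$$\ell_i(x)=1+(i/N)^2-\|x-a_i\|,\qquad u_j(x)=\|x-b_j\|-(j/N)^2 .$$
Then
$$\sigma_{ij}(x):=u_j(x)-\ell_i(x)=\|x-a_i\|+\|x-b_j\|-\|a_i-b_j\|\ge0 .$$

*Claim. Suppose $\sigma_{ij}(x)<2\delta$ and $\sigma_{i'j'}(x)<2\delta$. If $\|x-b_j\|\ge1/4$, then $i=i'$. If $\|x-a_i\|\ge1/4$, then $j=j'$.*

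Since $\sigma_{i'j}+\sigma_{ij'}=\sigma_{ij}+\sigma_{i'j'}$, all four values are below $4\delta$. Each of these inequalities places $x$ in an ellipsoid lying within $O(\sqrt\delta)$ of the corresponding segment. If $\|x-b_j\|\ge1/4$, the segments $b_ja_i$ and $b_ja_{i'}$ therefore make an angle of $O(\sqrt\delta)$. For $i\ne i'$ that angle is at least $2/(3N)$, which is impossible when $c$ is small. The second statement is symmetric, and the claim follows.

Let $\psi=\frac12(\max_i\ell_i+\min_ju_j)$. Then $\ell_i\le\psi\le u_j$ for all $i,j$, and $\psi(b_j)=-(j/N)^2$. Define
$$f_0=\max\big(\psi-\delta,\ \min(\psi,\tfrac12)\big),\qquad f_i=\max(f_0,\ell_i),\qquad F=\{(b_j,\ \psi(b_j)-\delta):1\le j\le N\}.$$
All these functions are 1-Lipschitz. The instance is $f_i$ for a uniformly random $i\ge1$. The single sample $f_i(a_i)=1+(i/N)^2$ forces the value at every $b_j$ to be at least $\psi(b_j)$. Hence $\mathrm{OPT}(f_i,F^\eta)=1$.

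*At any $x$, at most one $f_i$ differs from $f_0$.* Suppose $\ell_i(x)>f_0(x)$. Since $\ell_i\le\psi$, this gives $\ell_i(x)>1/2$ and $\ell_i(x)>\psi(x)-\delta$. For $j$ minimizing $u_j(x)$, the second inequality gives $\sigma_{ij}(x)<2\delta$. The first gives $\|x-b_j\|\ge u_j(x)>1/2$. By the claim, $i$ is unique.

*A sample of $f_0$ excludes at most one pin of $F$.* We always have $f_0(x)\ge\psi(b_j)-\delta-\|x-b_j\|$. So the sample at $x$ can exclude pin $j$ only if $f_0(x)>u_j(x)-\delta$. Since $u_j\ge\psi$, this forces
$$\min(\psi(x),\tfrac12)>u_j(x)-\delta.$$
For $i$ maximizing $\ell_i(x)$, we get $\sigma_{ij}(x)<2\delta$ and $\ell_i(x)<\frac12+\delta$. The latter implies $\|x-a_i\|\ge1/4$. By the claim, $j$ is unique.

Now follow the algorithm on $f_0$ for up to $\lfloor N/2\rfloor$ samples. For at least half of the indices $i$, it sees the same answers on $f_i$. These answers exclude at most half of $F$, so the algorithm cannot yet stop. Its expected number of samples is at least $N/4$. ∎

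## 5 Approximation, Separation, and Other Problems

In this section $d$ is fixed.

### 5.1 Three Exclusion Problems

We consider the following tasks.

- **Approximation$(\varepsilon)$.** Output a map that is within $\varepsilon$ of $f$ at every parameter.
- **Separation$(r)$.** Verify that $\|f_1(x)-f_2(x')\|>r$ for all $x,x'$.
- **Contact$(r,r')$.** Output a subset of $D\times D$ that contains every pair with $\|f_1(x)-f_2(x')\|\le r$ and no pair with $\|f_1(x)-f_2(x')\|>r'$.

Let $\mathrm{OPT}_A(\varepsilon)$, $\mathrm{OPT}_S(r)$, and $\mathrm{OPT}_C(r,r')$ be the smallest numbers of samples of the given instance that guarantee a correct answer.

**Theorem 4.** *These tasks can be solved with*
$$O\big(\mathrm{OPT}_A(\varepsilon-\eta)\,L^3\big),\qquad O\big(\mathrm{OPT}_S(r+2\eta)\,L^3\big),\qquad O\big(\mathrm{OPT}_C(r+2\eta,\,r'-2\eta)\,L^3\big)$$
*samples, respectively, whenever the benchmark is finite.*

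*Proof:* For approximation, forbid any $d+1$ pins with a common parameter whose values fit in no ball of radius $\varepsilon$. By Helly's theorem, a set of samples is a proof set exactly when, at each parameter, all non-excluded values fit in one such ball. Output the center of that ball.

For separation, forbid any pin of $f_1$ and pin of $f_2$ whose values are within $r$.

For contact, forbid any four pins $(x,y_1),(x,y_2)$ of $f_1$ and $(x',y_1'),(x',y_2')$ of $f_2$ with $\|y_1-y_1'\|\le r$ and $\|y_2-y_2'\|>r'$. Output the pairs $(x,x')$ at which a distance of at most $r$ is still possible.

By Proposition 1, in each case the samples guarantee a correct answer exactly when they form a proof set. In each case $F^\eta$ is contained in the forbidden family for the shifted tolerances. Apply Theorem 1. ∎

The same argument handles avoidance of an arbitrary known obstacle $O\subseteq\mathbb R^d$, with $F=D\times O$. It also handles curves, viewed as surfaces that ignore their second parameter, with $F$ supported on one edge of $D$.

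For approximation, the shift in tolerance rarely matters. Fix $f$ and a small $\varepsilon_0$. On $[\varepsilon_0/2,\,2\varepsilon_0]$, the function $\mathrm{OPT}_A$ is monotone, integer-valued, and $O(\varepsilon_0^{-2})$, so it has $O(\varepsilon_0^{-2})$ jumps. Take $\eta=\varepsilon^4$. Then $\mathrm{OPT}_A(\varepsilon-\eta)=\mathrm{OPT}_A(\varepsilon)$ for all but an $O(\varepsilon_0)$ fraction of the tolerances $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$. At these tolerances the algorithm uses $O(\mathrm{OPT}_A(\varepsilon)\log^3(1/\varepsilon))$ samples.

### 5.2 Distances

Finding a point of collision can require exhaustive search even when one sample would exhibit it; this already happens for curves [BD05]. Lower bounds on distance, in contrast, can be obtained at nearly the best rate for the instance. Let $r_n$ be the supremum of the $r$ for which some $n$ samples verify Separation$(r)$.

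**Theorem 5.** *Given $n$ and $\eta$, we can use $O(nL^4)$ samples to find and prove a lower bound of at least $r_n-3\eta$ on the distance between two black-box surfaces.*

*Proof:* Let $r=\|f_1(0,0)-f_2(0,0)\|$. The threshold $r-3$ is proved by these two samples, and $r_n\le r$. Bisect the interval $[r-3,\,r]$. At each threshold, run FIND-PROOF for the number of samples that Theorem 1 allows when $\mathrm{OPT}\le n$. Move the lower end up if it stops, and move the upper end down otherwise.

The run stops at every threshold below $r_n-2\eta$. So the upper end is always at least $r_n-2\eta$, while the lower end is always proved. After $O(L)$ steps the two ends are within $\eta$. ∎

In particular, if some $n$ samples confine the distance to an interval of length $\varepsilon$, the bound we obtain is within $\varepsilon+3\eta$ of the true distance. The same proof applies to the nearest distance from a given point, and, with upper bounds, to the farthest distance.

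### 5.3 Arbitrary Properties

For Boolean functions, query complexity is at most the square of certificate complexity (see [BI87]). Theorem 1 yields an analogue for surfaces. Let $\Pi$ be any set of surfaces. Call $P\subseteq D$ an *$\eta$-robust certificate* for $f$ if every surface within $\eta$ of $f$ on $P$ agrees with $f$ about membership in $\Pi$.

**Theorem 6.** *Given $\Pi$, $n$, and $\eta$, we can decide whether $f\in\Pi$ with $O(n^3L^3)$ samples, provided that $f$ has an $\eta$-robust certificate of size at most $n$.*

*Proof:* Let $F_1$ consist of the $n$-tuples of pins $((p,g(p)))_{p\in P}$, where $g\in\Pi$ and $P$ is such a certificate for $g$, padded by repetition. Define $F_0$ in the same way from surfaces outside $\Pi$. Interleave runs of FIND-PROOF on $F_0$ and $F_1$ with margin $\delta=\eta^2/4$.

Suppose $f\in\Pi$, with certificate $P$; the other case is symmetric. The run on $F_1$ never stops, because the tuple given by $f$ and $P$ cannot be excluded.

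We claim that $P$ is a proof set for $F_0^\delta$. Otherwise some $g\notin\Pi$ has a certificate $P'$ such that, for all $p\in P$ and $p'\in P'$,
$$\|f(p)-g(p')\|\le\|p-p'\|+\delta\le\sqrt{\|p-p'\|^2+\eta^2}.$$
Then the map given by $(p,0)\mapsto f(p)$ and $(p',\eta)\mapsto g(p')$ is 1-Lipschitz on a subset of $\mathbb R^3$. Extend it by Kirszbraun's theorem and restrict it to $D\times\{0\}$. The resulting surface equals $f$ on $P$ and is within $\eta$ of $g$ on $P'$. It would lie both inside and outside $\Pi$, which proves the claim.

By Theorem 1 with $m=n$, the run on $F_0$ stops within $O(n^3L^3)$ samples. Observing which run stops decides the question. ∎

## 6 Conclusion

On a Lipschitz surface, whenever a small proof set exists with some margin, a proof set can be found with polylogarithmic overhead, whatever configurations it has to exclude. The reason is that struts drawn in the plane must cross, and with a third parameter the statement is false.

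Three questions remain open. The first is to close the gap between $\log(1/\eta)$ and $\log^3(1/\eta)$. The second is to make the running time comparable to the number of samples for specific problems such as separation. The third is to determine the exact overhead for three or more parameters.
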